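\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bg}{\mathbf G_d(n)}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title[Worst-case phase ordering on random regular graphs]{The threshold for worst-case phase ordering\\ on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
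We determine, to first order in the degree $d$, the temperature down to which the choice between the plus and minus phases is the only obstruction to mixing for ferromagnetic Ising Glauber dynamics on the random $d$-regular graph. The threshold is
\[
\beta_*(d)=\frac{\log d}{2\gamma_*\sqrt d},
\]
where $\gamma_*=0.3513\ldots$ is the friendly bisection constant. It exceeds the tree reconstruction threshold by a factor of order $\log d$.

For $50(\log d)/d\le\beta\le(1-\varepsilon)\beta_*$, the dynamics reaches a mixture of the two phases in $O(n^2)$ updates from every initial configuration, and its generator has exactly one exponentially small nonzero eigenvalue. For $\beta\ge(1+\varepsilon)\beta_*$, exponentially many balanced configurations trap the dynamics for exponential time, and there are exponentially many such eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

On a graph $G=(V,E)$ with $n$ vertices, the ferromagnetic Ising measure at inverse temperature $\beta>0$ is
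\[
\pi(\sigma)\propto\exp\Big(\beta\sum_{uv\in E}\one\{\sigma_u=\sigma_v\}\Big),\qquad \sigma\in\{\pm1\}^V .
\]
Write $m(\sigma)=\frac1n\sum_v\sigma_v$ for the magnetization, $S_v=\sum_{u\sim v}\sigma_u$ for the field at $v$, and $\pi^\pm=\pi(\,\cdot\mid\pm m>0)$ for the two phases. In the Glauber dynamics $(X_t)$, each vertex is updated at rate one and takes the value $+1$ with probability $q(S_v)=1/(1+e^{-\beta S_v})$. A unit of time thus corresponds to about $n$ updates. We denote the generator by $\mathcal L$ and the semigroup by $P_t$.

We take $G$ to be the uniformly random $d$-regular graph $\bg$, with $d$ fixed and $n\to\infty$ through even integers. Above the uniqueness threshold $\beta_c\sim2/d$, passing between the phases takes exponential time \cite{GM}. The phase ordering problem asks whether anything else is slow.

Much is known when the initial state already favors one phase. Gheissari and Sinclair \cite{GS} treated the all-plus start at low temperature, and Galanis and \v Stefankovi\v c \cite{GaS} did so for all $\beta>\beta_c$. Biased starts were studied by Gheissari, Sly and Sohn \cite{GSS} and by Li and Sly \cite{LS}, and mixing within a phase by Paliy and Sohn \cite{PS}.

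Balanced starts are harder, because near zero magnetization the model resembles a spin glass. Gheissari, Perkins and Yap \cite{GPY} asked for which $\beta$ the magnetization bottleneck is the only obstruction to mixing. Building on the Kawasaki bounds of \cite{BBD}, they proved that for $\beta_c<\beta<1/(4\sqrt{d-1})$ every spin-flip symmetric initial law mixes in time $e^{o(n)}$. They expected a polynomial bound, and an extension up to the reconstruction threshold $\beta_r\sim2/\sqrt d$. They also suggested that glassiness may become an obstruction at lower temperatures.

We answer their question for large $d$. Glassy traps do appear, but only at an inverse temperature much larger than $\beta_r$.

\subsection{Ising Glauber dynamics from an arbitrary initialization}

Let $\Phi$ be the standard normal distribution function, and set
\begin{equation}\label{eq:Lambda}
s_\gamma(\alpha)=\log2-\frac{\alpha^2}2+\log\Phi(\alpha-\gamma),\qquad
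\Lambda(\gamma)=\max_{\alpha\in\R}s_\gamma(\alpha).
\end{equation}
Denote the maximizer by $\alpha_\gamma$. The function $\Lambda$ is strictly decreasing, and its root is $\gamma_*=0.3513\ldots$. Put $\beta_*=(\log d)/(2\gamma_*\sqrt d)$.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is $d_0$ such that for $d\ge d_0$ the following hold with high probability over $G\sim\bg$. The constants $c,C>0$ do not depend on $n$.
\begin{enumerate}[(a)]
\item Fix $\beta$ with $50(\log d)/d\le\beta\le(1-\varepsilon)\beta_*$. For every $\sigma$ and every $t\ge Cn$ there is $b\in[0,1]$ with
\[
\dtv\big(P_t(\sigma,\cdot),\,b\pi^++(1-b)\pi^-\big)\le e^{-cn}.
\]
\item Fix $\beta\ge(1+\varepsilon)\beta_*$. There are at least $e^{cn}$ configurations of zero magnetization, at pairwise Hamming distance more than $3n/\sqrt d$, with the following property. Started from any one of them, with probability at least $1-e^{-cn}$ the dynamics stays within distance $n/\sqrt d$ of it until time $e^{cn}$.
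\end{enumerate}
\end{theorem}

In the two formulations considered in \cite{GPY}, this reads as follows. Let $0=\lambda_1<\lambda_2\le\lambda_3\le\cdots$ be the eigenvalues of $-\mathcal L$, and recall that $\lambda_2$ is exponentially small throughout our range.

\begin{corollary}\label{cor:main}
In case (a), with high probability $\lambda_3\ge c$, and every spin-flip symmetric initial law is within $e^{-cn}$ of $\pi$ at time $Cn$. In case (b), with high probability at least $e^{cn}$ eigenvalues are smaller than $e^{-cn}$, and some spin-flip symmetric initial law is at distance $1-o(1)$ from $\pi$ until time $e^{cn}$.
\end{corollary}

In particular, for large $d$ the uniformly random start mixes in polynomial time at $\beta_r$ and well beyond it. The interval $\beta_c<\beta<50(\log d)/d$ is covered by the sub-exponential bound of \cite{GPY}. So, for large $d$, the low temperatures at which a second exponential obstruction exists are now determined up to a factor $1+o_d(1)$.

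We do not treat small $d$. We also make no claim about the uniformly random start above $\beta_*$, or about the optimality of the time $Cn$.

\subsection{Friendly bisections of random regular graphs}

The \emph{margin} of $v$ is $\sigma_vS_v$, the number of its neighbors on its own side minus the number on the other side. A \emph{bisection} is a configuration with $m=0$. The constant $\gamma_*$ enters through the following static result.

\begin{theorem}\label{thm:friendly}
\begin{enumerate}[(a)]
\item For $\gamma>\gamma_*$ there is $\xi>0$ such that, for all large $d$, with high probability every $\sigma$ with $|m(\sigma)|\le1/2$ has at least $\xi n$ vertices of margin at most $\gamma\sqrt d$.
\item For $\gamma<\gamma_*$ there is $c>0$ such that, for all large $d$ and every $\zeta>0$, with high probability at least $e^{cn}$ bisections have at most $\zeta n$ vertices of margin less than $\gamma\sqrt d$.
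\end{enumerate}
\end{theorem}

The constant is not new. Stable partitions of random regular graphs were analyzed by the cavity method in \cite{BAKZ}. Minzer, Sah and Sawhney \cite{MSS} proved that $\gamma_*$, in a different normalization, is the threshold for $G(n,1/2)$. Dandi, Gamarnik and Zdeborov\'a \cite{DGZ} obtained it for spin glasses and for random graphs of large average degree, allowing a small fraction of exceptional vertices.

For a trap we need that fraction to be much smaller than $d^{-1/2}$. This is why $\zeta$ is chosen after $d$ in part (b). The proof of that part uses a computer-assisted Gaussian inequality from \cite{MSS}, stated as Lemma~\ref{lem:MSS}. Theorem~\ref{thm:main}(a) does not depend on it.

\subsection{Proof outline}

If $v$ has margin $\gamma\sqrt d$, then flipping one neighbor changes its update probability by about $\beta e^{-\beta\gamma\sqrt d}$. In a ferromagnet these changes all have the same sign. So if a positive fraction of the vertices have such a margin, a small change of magnetization is amplified by a factor of order
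\[
d\beta e^{-\beta\gamma\sqrt d}.
\]
The best margin available to an unordered configuration is $\gamma_*\sqrt d$. For this margin, the factor crosses one at $\beta=(1+o_d(1))\beta_*$.

The difficulty below $\beta_*$ is to make this argument work from every starting point, in a regime with no usable description of the measure at fixed magnetization. We avoid following trajectories. Instead we expand the square of a sum of conditionally centered local functions and obtain a Hardy-type inequality, in which the amplification factor appears as a pointwise potential. The computation is related to the discrete Bochner identities used to prove spectral gaps \cite{BCDP}. Here we use it in the opposite way: a direction of negative curvature forces the chain to leave. Once the chain is deep inside a phase, a space-time cluster argument in the spirit of \cite{GSS} gives coalescence.

Above $\beta_*$, the traps are the bisections of Theorem~\ref{thm:friendly}(b). We construct them by the second moment method. The exponent of the second moment must be exactly twice that of the first at fixed $d$. We obtain this from convergence to the Gaussian exponent in $C^2$.

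\subsection*{Organization}
Section~\ref{sec:first} collects facts about random regular graphs and proves Theorem~\ref{thm:friendly}(a). Section~\ref{sec:fast} proves Theorem~\ref{thm:main}(a). Section~\ref{sec:second} proves Theorem~\ref{thm:friendly}(b). Section~\ref{sec:slow} proves Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:main}.

\section{Random regular graphs and first-moment calculations}\label{sec:first}

Throughout, $d$ is large, and $o_d(1)$ denotes a quantity that tends to zero as $d\to\infty$, uniformly in $n$. Unless stated otherwise, $c$ and $C$ may depend on everything except $n$ and may change from line to line. We write $H$ for entropy and $D$ for relative entropy, and $H(p)$ is the entropy of a Bernoulli$(p)$ variable. Moments are computed in the configuration model, whose high-probability events also hold with high probability in $\bg$ \cite{Wormald}.

\subsection{Expansion and sparsity}

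By Friedman's theorem \cite{Friedman}, with high probability the adjacency matrix $A$ has norm at most $2\sqrt d$ on vectors of sum zero. On this event, every $\sigma$ satisfies
\begin{equation}\label{eq:expander}
\sum_v(S_v-dm)^2\le4dn(1-m^2).
\end{equation}

\begin{lemma}\label{lem:sparse}
Fix $\eta\in(0,1/2)$. For large $d$, with high probability every set $W$ of at most $\rho n$ vertices spans at most $L|W|$ edges, both for $(\rho,L)=(d^{-3},2)$ and for $(\rho,L)=(2d^{-1/2-\eta},\lceil d^{(1-\eta)/2}\rceil)$.
\end{lemma}

\begin{proof}
For $k\le\rho n$, the expected number of $k$-sets spanning at least $Lk$ edges is at most
\[
\binom nk\binom{dk}{Lk}\Big(\frac{2k}n\Big)^{Lk}
\le\Big[e\Big(\frac{2ed}L\Big)^L\Big(\frac kn\Big)^{L-1}\Big]^k .
\]
In both cases the bracket is at most $k/(2\rho n)$ for large $d$. The sum over $k$ is therefore $o(1)$.
\end{proof}

\subsection{Annealed exponents}

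Label the vertices by a finite alphabet. The \emph{edge law} $\nu$ of a labeling is the law of the two labels on a uniform directed edge. Its marginal $\nu_1$ is the law of the label of a uniform vertex. Give a vertex with label $x$ and neighboring labels $y_1,\dots,y_d$ a weight $W(x;y)\ge0$, symmetric in the $y_i$. Let $Z(\nu)$ be the sum, over labelings with edge law $\nu$, of the product of the vertex weights. Then
\begin{equation}\label{eq:annealed}
\E Z(\nu)\le n^{O(1)}e^{n\varphi(\nu)},
\end{equation}
where
\begin{equation}\label{eq:phi}
\varphi(\nu)=H(\nu_1)-\frac d2D(\nu\,\|\,\nu_1\otimes\nu_1)
+\sum_x\nu_1(x)\inf_\lambda\log\E\Big[W(x;y)\,e^{\sum_i(\lambda(y_i)-\E\lambda(y_i))}\Big].
\end{equation}
Here $y_1,\dots,y_d$ are independent with law $\nu(\cdot\mid x)$, and $\lambda$ ranges over real functions on the alphabet.

Indeed, by Stirling's formula the first two terms give the number of labelings and the probability of the edge law. Given the edge law, the labels seen by the half-edges at vertices of type $x$ are uniformly arranged, independently for different $x$. This is the law of independent samples from $\nu(\cdot\mid x)$ conditioned on their counts, an event of probability $n^{-O(1)}$. Chernoff's bound gives \eqref{eq:annealed}. When the infima are attained and the local limit theorem applies to the tilted counts, \eqref{eq:annealed} is sharp up to a factor $e^{o(n)}$.

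By convex duality we also have
\begin{equation}\label{eq:dual}
\varphi(\nu)=\max_P\big\{H(P)+\E_P\log W\big\}-\frac d2H(\nu),
\end{equation}
where $P$ ranges over laws of $(x;y_1,\dots,y_d)$ under which each $(x,y_i)$ has law $\nu$.

\subsection{Margins above \texorpdfstring{$\gamma_*$}{the threshold}}

\begin{proof}[Proof of Theorem~\ref{thm:friendly}(a)]
Suppose first that $8/\sqrt d\le|m|\le1/2$. By \eqref{eq:expander}, at most $n/16$ vertices have $mS_v\le0$. At least $n/4$ vertices carry the minority spin, so at least $n/8$ have negative margin.

Now let $m=\mu/\sqrt d$ with $|\mu|\le8$. With $u(x)=(x-m)/\sqrt{1-m^2}$, write
\[
\nu(x,y)=\nu_1(x)\nu_1(y)\big(1+z\,u(x)u(y)/\sqrt d\big).
\]
Friedman's theorem lets us assume $|z|\le2$. Put $X=x\sum_iy_i/\sqrt d$, and use the weight $W=\one\{X>\gamma\}+\omega$ with $\omega\in(0,1)$.

As $d\to\infty$, the relative entropy term in \eqref{eq:phi} tends to $-z^2/4$, and $X$ tends to a normal variable with mean $z+x\mu$ and variance one. Tilting by $e^{-z(X-\E X)/2}$ gives, uniformly in $z$ and $\mu$,
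\[
\varphi(\nu)\le\log2-\frac{z^2}8+\frac12\sum_{x=\pm1}\log\big(\Phi(z/2+x\mu-\gamma)+\omega\big)+o_d(1).
\]
At $\omega=0$ the main term is at most $s_\gamma(z/2)\le\Lambda(\gamma)<0$, because $\Phi$ is log-concave. We can therefore fix $\omega>0$ so that $\varphi(\nu)\le\Lambda(\gamma)/2$ for all large $d$.

A configuration with fewer than $\xi n$ vertices of margin at most $\gamma\sqrt d$ has weight at least $\omega^{\xi n}$. Take $\xi\le1/8$ with $\xi\log(1/\omega)<|\Lambda(\gamma)|/2$. Markov's inequality, summed over the polynomially many edge laws, finishes the proof.
\end{proof}

\section{Phase ordering below the threshold}\label{sec:fast}

In this section $50(\log d)/d\le\beta\le(1-\varepsilon)\beta_*$. Fix $\delta>0$ with $(1+\delta)^2(1-\varepsilon)\le1-\varepsilon/2$. Set $\gamma=(1+\delta)\gamma_*$, and let $\xi$ be given by Theorem~\ref{thm:friendly}(a). We fix a graph that satisfies the conclusions of that theorem, of Friedman's theorem and of Lemma~\ref{lem:sparse}. No other property of the graph is used.

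\subsection{Escape and coalescence}

Let $\cP(\rho)$ be the set of configurations with at most $\rho n$ minus spins. Put $\rho_0=d^{-4}$, and let $\cM$ be the complement of $\cP(\rho_0)\cup-\cP(\rho_0)$.

Write $\|\cdot\|$ for the norm of $L^2(\pi)$. Write $\E_v$ for conditional expectation under $\pi$ given all spins except $\sigma_v$, and define $\E_{uv}$ likewise. The Dirichlet form of the dynamics is $\cE(f)=\sum_v\|f-\E_vf\|^2$.

\begin{proposition}\label{prop:escape}
Every function $f$ supported on $\cM$ satisfies $\cE(f)\ge c\|f\|^2$.
\end{proposition}

\begin{proposition}\label{prop:coalesce}
Let $T=\lceil25\log d\rceil$ and $\rho\in\{\rho_0,2\rho_0\}$. Start $X$ in $\cP(\rho)$ and $Y$ at the all-plus configuration. Under the monotone coupling, with probability at least $1-e^{-cn}$ we have $X_t\in\cP(2\rho)$ for all $t\le n^2$, and $X_{nT}=Y_{nT}$.
\end{proposition}

We first deduce the theorem.

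\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\lambda(B)$ be the least eigenvalue of $-\mathcal L$ killed outside a set $B$, and let $\tau_B$ be the exit time. The spectral theorem gives
\begin{equation}\label{eq:survival}
\Prob_\sigma(\tau_B>t)\le\pi(\sigma)^{-1/2}e^{-\lambda(B)t}\le e^{Cn-\lambda(B)t}.
\end{equation}
By Proposition~\ref{prop:escape}, the chain leaves $\cM$ before a time $t_0=O(n)$ with probability at least $1-e^{-n}$. By Proposition~\ref{prop:coalesce} with $\rho=\rho_0$, it then lies in $\pm\cP(2\rho_0)$ at time $t_0$, except with exponentially small probability.

Let $\mu^\pm$ be the laws at time $nT$ from the two constant configurations. Proposition~\ref{prop:coalesce} with $\rho=2\rho_0$ shows that, for every $\sigma$, the law at time $t_1=t_0+nT$ is within $e^{-cn}$ of a mixture of $\mu^+$ and $\mu^-$. By the Markov property the same holds at all later times.

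Average over $\sigma\sim\pi$ and use spin-flip symmetry. This shows that $\pi$ is within $e^{-cn}$ of $(\mu^++\mu^-)/2$. Since $\mu^\pm(\pm m>0)\ge1-e^{-cn}$, each $\mu^\pm$ is exponentially close to $\pi^\pm$.
\end{proof}

\subsection{A Hardy inequality from the ferromagnetic instability}

Put $e_v=\|f-\E_vf\|$ and
\[
R(f)=n\cE(f)+\sqrt{n\cE(f)}\,\|f\|.
\]
We will construct a potential $\Psi$ such that $\E_\pi[f^2\Psi]\le CR(f)$ for all $f$, and $\Psi\ge cn$ on $\cM$. The next lemma supplies two kinds of admissible terms.

\begin{lemma}\label{lem:hardy}
For each $v$, let $r_v$ be a function of $(\sigma_v,S_v)$ with $\E_vr_v=0$, bounded uniformly in $n$ and $v$. Let
\[
\Gamma=\sum_v\E_v[r_v^2]+\sum_{(u,v):\,u\sim v}\E_{uv}[r_ur_v],
\]
where the second sum is over ordered pairs. Then every $f$ satisfies
\[
\Big|\E_\pi\Big[f^2\sum_vr_v\Big]\Big|\le CR(f)
\qquad\text{and}\qquad
-\E_\pi[f^2\Gamma]\le CR(f).
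\]
\end{lemma}

\begin{proof}
We have $|\E_\pi[f^2r_v]|=|\E_\pi[(f^2-(\E_vf)^2)r_v]|\le C\|f\|e_v$, and $\sum_ve_v\le\sqrt{n\cE(f)}$. This proves the first bound. For the second, expand
\begin{equation}\label{eq:square}
0\le\Big\|\sum_v(\E_vf)\,r_v\Big\|^2=\sum_{u,v}\E_\pi\big[(\E_uf)(\E_vf)\,r_ur_v\big].
\end{equation}

Suppose $u$ and $v$ are distinct and not adjacent. Given the other spins, $\sigma_u$ and $\sigma_v$ are independent. Moreover, $(\E_uf)r_v$ depends only on $\sigma_v$, and $(\E_vf)r_u$ depends only on $\sigma_u$. The term in \eqref{eq:square} therefore equals
\[
\E_\pi\Big[\E_{uv}\big[(\E_uf-\E_{uv}f)\,r_v\big]\;\E_{uv}\big[(\E_vf-\E_{uv}f)\,r_u\big]\Big].
\]
Since $\E_uf-\E_{uv}f=\E_u(f-\E_vf)$, this is at most $Ce_ue_v$. These terms contribute at most $Cn\cE(f)$ in total.

Suppose instead that $u=v$ or $u\sim v$. The conditional law of the spins at $u,v$ has all its atoms bounded below, so $\|f-\E_{uv}f\|\le C(e_u+e_v)$. Replace $(\E_uf)(\E_vf)$ by $(\E_{uv}f)^2$, then $r_ur_v$ by $\E_{uv}[r_ur_v]$, and finally $(\E_{uv}f)^2$ by $f^2$. The middle replacement is exact, and the other two cost at most $C\|f\|(e_u+e_v)$. These terms therefore sum to at most $\E_\pi[f^2\Gamma]+C\sqrt{n\cE(f)}\|f\|$.
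\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Fix $K\ge1$ with $e^{-K}\le\xi^2/16$, and set $x=\max(\gamma\sqrt d,K/\beta)$ and $\kappa=\beta/2$. Let $\chi:\R\to[0,1]$ equal one on $[-x,x]$, vanish outside $[-(1+\delta)x,(1+\delta)x]$, and be linear in between. Write $\chi_v=\chi(S_v)$ and $\bar\chi=\frac1n\sum_v\chi_v$. Take
\[
r_v=\sigma_v\,w(S_v)\,e^{-\kappa\sigma_vS_v},\qquad w(s)=\chi(s)\cosh(\kappa s).
\]
The conditional law of $\sigma_v$ is proportional to $e^{\kappa\sigma_vS_v}$, so $\E_vr_v=0$. We now bound the corresponding $\Gamma$ pointwise.

\smallskip\noindent\emph{Diagonal terms.}
We have $\E_v[r_v^2]=w(S_v)^2\le e^{(1+\delta)\beta x}$. If $x=K/\beta$, this is bounded independently of $d$, while $\beta d\ge50\log d$. Otherwise it is at most $d^{1/2-\varepsilon/4}$, while $\beta d\ge K\sqrt d/\gamma$. In both cases
\begin{equation}\label{eq:diag}
\E_v[r_v^2]=o_d(1)\,\beta d.
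\end{equation}
This is the step that uses the value of $\beta_*$.

\smallskip\noindent\emph{Edge terms.}
For $u\sim v$, let $y_u=S_u-\sigma_v$ and $y_v=S_v-\sigma_u$. Then
\[
\E_{uv}[r_ur_v]=
\frac{\sum_{s,t=\pm1}st\,e^{-\kappa st}\,w(y_u+t)\,w(y_v+s)}
{\sum_{s,t=\pm1}e^{\kappa(st+y_us+y_vt)}}.
\]
The denominator is $4\cosh(\kappa y_u)\cosh(\kappa y_v)(1+O(\beta))$. Put $w_u^\pm=\frac12(w(y_u+1)\pm w(y_u-1))$, and define $w_v^\pm$ likewise. Since $st\,e^{-\kappa st}=st\cosh\kappa-\sinh\kappa$, the numerator is
\[
4\big(w_u^-w_v^-\cosh\kappa-w_u^+w_v^+\sinh\kappa\big).
\]
The function $\chi$ is $(\beta/\delta)$-Lipschitz, so $w(y_u\pm1)=\cosh(\kappa y_u)(\chi_u+O(\beta))$. Hence
\[
\E_{uv}[r_ur_v]=-\tfrac\beta2\chi_u\chi_v+O(\beta^2),
\]
with a constant depending only on $\delta$. The spectral bound gives $\sum_{u,v}A_{uv}\chi_u\chi_v\ge dn\bar\chi^2-2\sqrt d\,n$. Combining this with \eqref{eq:diag} and $\beta=o_d(1)$, we find that for every configuration
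\begin{equation}\label{eq:Gamma}
-\frac{\Gamma}{\beta dn}\ge\frac{\bar\chi^2}2-o_d(1).
\end{equation}

\smallskip\noindent\emph{The potential.}
For $y>0$, let $N_y$ be the number of vertices of margin at most $-y$, and let
\[
\widetilde N_y=\sum_v\big(\one\{\sigma_vS_v\le-y\}-\E_v\one\{\sigma_vS_v\le-y\}\big)\ge N_y-ne^{-\beta y}.
\]
Set $\Psi=-\Gamma/(\beta d)+\widetilde N_x+d^5\widetilde N_{d/4}$. Lemma~\ref{lem:hardy} gives $\E_\pi[f^2\Psi]\le CR(f)$. By \eqref{eq:Gamma} and $d^5e^{-\beta d/4}=o_d(1)$,
\begin{equation}\label{eq:Psi}
\frac\Psi n\ge\frac{\bar\chi^2}2+\frac{N_x}n+d^5\frac{N_{d/4}}n-\frac{\xi^2}{16}-o_d(1).
\end{equation}

If $|m|\le1/2$, then at least $\xi n$ vertices have margin at most $x$. Each of them has $\chi_v=1$ or is counted by $N_x$. Thus $\bar\chi\ge\xi/2$ or $N_x\ge\xi n/2$, and \eqref{eq:Psi} is at least $\xi^2/32$.

If $\sigma\in\cM$ and $m>1/2$, let $N>d^{-4}n$ be the number of minus spins. Since $n(1-m^2)\le4N$, \eqref{eq:expander} shows that at most $256N/d$ vertices have $S_v<d/4$. So $N_{d/4}\ge N/2$, and \eqref{eq:Psi} is at least one. The case $m<-1/2$ is symmetric.

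For $f$ supported on $\cM$ we conclude that $cn\|f\|^2\le n\cE(f)+\sqrt{n\cE(f)}\|f\|$. This implies the proposition.
\end{proof}

\subsection{Coalescence within a phase}

\begin{proof}[Proof of Proposition~\ref{prop:coalesce}]
Attach an independent uniform variable $U$ to each update, and set the spin to $+1$ if $U\le q(S_v)$. Using the same updates for both chains gives $X_t\le Y_t$. Call an update \emph{noisy} if $U>q(d/2)$. This has probability at most $e^{-\beta d/2}\le d^{-25}$. An update that is not noisy produces a minus only if the vertex has more than $d/4$ minus neighbors.

Epoch $j\ge1$ is the time interval $[(j-1)T,jT]$. Let $V_j$ be the set of vertices that are minus in $X$ at some time in epoch $j$, and let $V_0$ be the initial minus set. We use two terms for a pair $(v,j)$ with $j\ge1$.
\begin{itemize}
\item It is \emph{faulty} if in epoch $j$ the vertex $v$ has a noisy update or no update at all. These events are independent, and each has probability at most $d^{-24}$.
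\item It is \emph{crowded} if $v\in V_j$ and $v$ has more than $d/4$ neighbors in $V_j$.
\end{itemize}
If $v$ turns minus during epoch $j$, or is minus at its end, then $(v,j)$ is faulty or crowded. Also, Lemma~\ref{lem:sparse} gives
\begin{equation}\label{eq:crowded}
\#\{v\in W:\ v\text{ has more than $d/4$ neighbors in }W\}\le16|W|/d
\qquad\text{if }|W|\le n/d^3.
\end{equation}

With probability $1-e^{-cn}$, each of the first $n^2$ epochs has at most $\rho n/2$ faulty pairs. Assume this, and suppose that one of these epochs starts with at most $\rho n$ minus spins. The set $W$ of vertices that have been minus so far in the epoch grows one vertex at a time. As long as $|W|\le n/d^3$, it satisfies $|W|\le\frac32\rho n+16|W|/d$. Hence $|W|<2\rho n$ throughout the epoch. At the end there are at most $\rho n/2+32\rho n/d\le\rho n$ minus spins. By induction $|V_j|\le2\rho n$ for all $j\le n^2$, which is the first assertion.

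For coalescence, join $(u,i)$ and $(v,j)$ when $|i-j|\le1$ and $u,v$ are equal or adjacent. Consider the components of $\{(v,j):0\le j\le n,\ v\in V_j\}$, and let $\cC$ be the union of those that meet layer $0$. A disagreement between $X$ and $Y$ is a minus spin of $X$, and it can be created only next to another disagreement. So if $v$ disagrees at some time in epoch $j\le n$, then $(v,j)\in\cC$. In particular, $X_{nT}\ne Y_{nT}$ forces $|\cC|\ge n$.

Let $(v,j)\in\cC$ with $j\ge1$. If $v$ turns minus in epoch $j$, then $(v,j)$ is faulty or crowded. Otherwise $v$ is minus at the start of the epoch. In that case $(v,j-1)$ lies in $\cC$ and is faulty, crowded or in layer $0$. Let $F$ be the number of faulty pairs in $\cC$. Applying \eqref{eq:crowded} to each layer of $\cC$ gives
\[
|\cC|\le2\big(|V_0|+F+16|\cC|/d\big).
\]
Thus $|\cC|\ge n$ implies $F\ge|\cC|/4$.

The space-time graph has maximum degree $3d+2$. It therefore has at most $2^n(e(3d+2))^N$ sets of size $N$ all of whose components meet layer $0$. The probability that one of them, with $N\ge n$, contains at least $N/4$ faulty pairs is at most
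\[
\sum_{N\ge n}2^n\big(e(3d+2)\big)^N\,2^N\,d^{-6N}\le e^{-n}.\qedhere
\]
\end{proof}

\section{Friendly bisections at fixed degree}\label{sec:second}

Fix $\gamma<\gamma_*$ sufficiently close to $\gamma_*$, and write $\Lambda=\Lambda(\gamma)>0$. Let $g:\R\to[0,1]$ be smooth and nondecreasing, positive exactly on $(\gamma,\infty)$, and equal to one on $[\gamma+\omega,\infty)$. Define
\[
Z=\sum_\sigma\prod_vg\big(\sigma_vS_v/\sqrt d\big),
\]
where the sum is over bisections with edge law $\frac14(1+a\,xy/\sqrt d)$ and $a=2\alpha_\gamma$. Strictly, $a$ must be changed by $O(1/n)$ to make this law feasible. All estimates below are uniform under such a change, so we ignore it.

\begin{proposition}\label{prop:second}
For some $\omega>0$ and all large $d$, we have $\E Z\ge e^{3\Lambda n/4}$ for large $n$, and $\E Z^2\le e^{o(n)}(\E Z)^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:friendly}(b)]
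Let $\Delta(\sigma)=\sum_v(\gamma\sqrt d-\sigma_vS_v)_+$, and let $\widetilde Z$ be the sum of $e^{-\Delta(\sigma)/\zeta}$ over all bisections. Then $\widetilde Z\ge Z$. Proposition~\ref{prop:second} and the Paley--Zygmund inequality give $\Prob(\log\widetilde Z\ge\Lambda n/2)\ge e^{-o(n)}$.

A switching of two edges changes $\log\widetilde Z$ by at most $8/\zeta$. Deviations of order $n$ from its mean therefore have exponentially small probability \cite{Wormald}. Hence $\widetilde Z\ge e^{\Lambda n/3}$ with high probability.

Bisections with $\Delta>\zeta n$ contribute less than one to $\widetilde Z$. So at least $e^{\Lambda n/4}$ bisections have at most $\zeta n$ vertices of margin below $\gamma\sqrt d-1$. Since $\gamma$ can be arbitrarily close to $\gamma_*$, the theorem follows.
\end{proof}

\subsection{The Gaussian pair exponent}

For independent standard normal variables $Z_1,Z_2$, let $Q(p,t)=\Prob(\sqrt p\,Z_1+t\ge\sqrt{1-p}\,|Z_2|)$, and define
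\begin{multline*}
F(p,\alpha_1,\alpha_2)=\log2+H(p)-\frac{\alpha_1^2+\alpha_2^2}2\\
+p\log Q(p,\alpha_1-\gamma)+(1-p)\log Q(1-p,\alpha_2-\gamma).
\end{multline*}
The following was verified with interval arithmetic by Minzer, Sah and Sawhney. Their pair exponent is $2F$, and their parameters are $\gamma/\sqrt2$ and $-\alpha_i/\sqrt2$.

\begin{lemma}[\cite{MSS}]\label{lem:MSS}
For $\gamma$ sufficiently close to $\gamma_*$, the maximum of $F$ on $[0.001,0.999]\times\R^2$ is $2\Lambda(\gamma)$. It is attained only at $(\frac12,\alpha_\gamma,\alpha_\gamma)$, where the Hessian of $F$ is negative definite.
\end{lemma}

The remaining values of $p$ can be handled directly.

\begin{lemma}\label{lem:ends}
If $p\in(0,1)\setminus[0.001,0.999]$, then $F(p,\alpha_1,\alpha_2)\le\Lambda$.
\end{lemma}

\begin{proof}
By symmetry take $p=1-h$ with $h\le0.001$. The quantity $Q(p,t)$ is the probability that two standard normal variables with correlation $2p-1$ are both at least $-t$. Differentiating in the correlation gives
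\[
\Phi(t)-Q(p,t)=\int_{2p-1}^1\frac{e^{-t^2/(1+r)}}{2\pi\sqrt{1-r^2}}\,dr\ge\frac{\sqrt h}\pi\,e^{-t^2/(2p)}.
\]
The terms of $F$ involving $\alpha_2$ are nonpositive. So, with $t=\alpha_1-\gamma$,
\[
F\le H(h)+h\log2+p\Big(s_\gamma(\alpha_1)-\frac{\sqrt h\,e^{-t^2/(2p)}}{\pi\Phi(t)}\Big).
\]
Here $H(h)+h\log2\le h(\log(1/h)+1.7)\le0.28\sqrt h\le0.009$.

If $\alpha_1\in[0.35,0.95]$, then $|t|\le0.6$, and the subtracted term, including the factor $p$, is at least $0.35\sqrt h$. For other $\alpha_1$, note that $s_\gamma''\le-1$. Also $\alpha_\gamma\in[0.6,0.66]$, since $s_\gamma'(0.6)>0>s_\gamma'(0.66)$. Hence $s_\gamma(\alpha_1)\le\Lambda-0.03$. In both cases $F\le\Lambda$.
\end{proof}

\subsection{Second-moment computation}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Let $\varphi_1$ be the exponent \eqref{eq:phi} for $Z$. Since $a>\gamma$, the infimum is attained for large $d$. The tilted neighbor count is supported on consecutive integers, so $\E Z=e^{n\varphi_1+o(n)}$. As $d\to\infty$ and then $\omega\to0$,
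\begin{equation}\label{eq:phi1}
\varphi_1\longrightarrow\log2-\frac{a^2}4+\inf_\lambda\Big\{\frac{\lambda^2}2+\log\Phi(a+\lambda-\gamma)\Big\}=\Lambda.
\end{equation}
The equality holds because the expression in braces is convex and is stationary at $\lambda=-\alpha_\gamma$.

\smallskip\noindent\emph{Step 1: coordinates for pairs.}
Label each vertex by its spins $x=(x_1,x_2)$ in two bisections, and let $p$ be the fraction of vertices where they agree. Choose $p_0\in(0,1/2)$ with $H(p_0)\le\Lambda/2$. Since $g\le1$, pairs with $p\notin[p_0,1-p_0]$ contribute at most $2e^{\Lambda n/2}\E Z\le(\E Z)^2$ to $\E Z^2$. We assume from now on that $p\in[p_0,1-p_0]$.

The vertex law $\nu_1$ is invariant under $x\mapsto-x$. The functions
\[
u_1=\frac{x_1\one\{x_1=x_2\}}{\sqrt p},\qquad
u_2=\frac{x_1\one\{x_1\ne x_2\}}{\sqrt{1-p}},\qquad
u_3=\frac{\one\{x_1=x_2\}-p}{\sqrt{p(1-p)}}
\]
form an orthonormal basis of the mean-zero functions under $\nu_1$. Write the edge law as
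\[
\nu(x,y)=\nu_1(x)\nu_1(y)\Big(1+d^{-1/2}\sum_{i,j}z_{ij}u_i(x)u_j(y)\Big),
\]
with $z$ a symmetric $3\times3$ matrix. Prescribing the edge law of each bisection amounts to the conditions $z_{12}=0$ and $pz_{11}+(1-p)z_{22}=a$. The pair exponent \eqref{eq:phi} is thus a function $\varphi_2(\theta)$ of $\theta=(p,z_{11},z_{13},z_{23},z_{33})$. By \eqref{eq:annealed}, it suffices to show that $\varphi_2\le2\varphi_1$ everywhere.

The product of the two prescribed edge laws corresponds to $\theta_d=(\frac12,a,0,0,a^2/\sqrt d)$. By subadditivity of entropy, both $\max_P\{H(P)+\E_P\log W\}$ and $H(\nu)$ in \eqref{eq:dual} are maximized over $\theta$ at $\theta_d$. There they equal twice their values for one bisection. Both are smooth near $\theta_d$, as Step 3 shows. Hence
\begin{equation}\label{eq:critical}
\varphi_2(\theta_d)=2\varphi_1,\qquad\nabla\varphi_2(\theta_d)=0.
\end{equation}

\smallskip\noindent\emph{Step 2: the Gaussian limit.}
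For bounded $z$ we have $\frac d2D(\nu\,\|\,\nu_1\otimes\nu_1)\to\frac14\sum_{i,j}z_{ij}^2$.

Consider a vertex with $x_1=x_2$. Its two margins, divided by $\sqrt d$, are $U+U'$ and $U-U'$. Here $U$ comes from the neighbors with $y_1=y_2$, and $U'$ comes from the others. As $d\to\infty$, $U$ and $U'$ become independent normal variables with variances $p$ and $1-p$, and
\[
\E U=z_{11}+x_1\sqrt{1-p}\,z_{13}.
\]
For a vertex with $x_1\ne x_2$, the two classes of neighbors exchange roles. Then $U$ has variance $1-p$ and mean $z_{22}-x_1\sqrt p\,z_{23}$.

Let $\psi(\theta)$ be the expression \eqref{eq:phi} evaluated with these limits. That is, the weight is $\one\{U-|U'|\ge\gamma\}$, and the infimum is over centered linear tilts of $(U,U')$. At $\theta_\infty=(\frac12,a,0,0,0)$ the two margins are independent, so \eqref{eq:phi1} gives $\psi(\theta_\infty)=2\Lambda$.

For the types with $x_1=x_2$, use the tilt $\exp(-z_{11}(U-\E U)/2p)$. It multiplies the expectation by $e^{z_{11}^2/8p}$ and lowers the mean of $U$ by $z_{11}/2$. Do the same with $z_{22}$ and $1-p$ for the other two types. By Pr\'ekopa's theorem, $\log\Prob(U-|U'|\ge\gamma)$ is concave in the two means. It is also even in the mean of $U'$. We may therefore replace that mean by zero and average over $x_1=\pm1$, obtaining
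\begin{equation}\label{eq:majorant}
\psi(\theta)\le\bar\psi(\theta):=F\Big(p,\frac{z_{11}}2,\frac{z_{22}}2\Big)-\frac{z_{13}^2+z_{23}^2+z_{33}^2}4.
\end{equation}
The same tilts, the bound $g\le\one_{[\gamma,\infty)}$ and the central limit theorem give
\begin{equation}\label{eq:uniform}
\varphi_2(\theta)\le\bar\psi(\theta)+o_d(1),
\end{equation}
uniformly for bounded $z$.

By Lemmas~\ref{lem:MSS} and~\ref{lem:ends}, $\bar\psi<2\Lambda$ except at $\theta_\infty$. Near $\theta_\infty$ we have $\bar\psi\le2\Lambda-c|\theta-\theta_\infty|^2$, with $c$ independent of $d$. So \eqref{eq:majorant} shows that $\psi$ has a negative definite Hessian at $\theta_\infty$.

\smallskip\noindent\emph{Step 3: convergence in $C^2$.}
We claim that $\varphi_2\to\psi$ in $C^2$ on a small closed ball $\cU$ around $\theta_\infty$, as $d\to\infty$ and then $\omega\to0$.

Given $x$, the pairs $(s,s')=(x_1y_1,x_2y_2)$ attached to the $d$ neighbors are independent, with a law of the form
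\begin{equation}\label{eq:law}
\tfrac14\big(1+\mu s/\sqrt d+\mu's'/\sqrt d+r\,ss'\big).
\end{equation}
Here $(\mu,\mu',r)$ is a smooth function of $(\theta,d^{-1/2})$. Parametrize the tilt in \eqref{eq:phi} as $(\lambda_1s+\lambda_2s'+\lambda_3ss')/\sqrt d$. The tilted law again has the form \eqref{eq:law}, with parameters $(\tilde\mu,\tilde\mu',\tilde r)$. The expectation in \eqref{eq:phi} equals $M\cdot B_d(\tilde\mu,\tilde\mu',\tilde r)$, where $M$ is the expectation of the exponential factor alone and
\[
B_d(\mu,\mu',r)=\E\Big[g\Big(\sum_is_i/\sqrt d\Big)\,g\Big(\sum_is_i'/\sqrt d\Big)\Big].
\]
The quantities $\tilde\mu,\tilde\mu',\tilde r$ and $\log M$ are smooth in $(\lambda,\theta,d^{-1/2})$, including at $d^{-1/2}=0$. For $\log M$ this holds because a centered cumulant generating function vanishes to second order.

A derivative of $B_d$ in $\mu$ or $\mu'$ produces a factor at most $\sqrt d$, together with one finite difference of $g$ with step $2/\sqrt d$. A derivative in $r$ produces a factor at most $d$, together with two such differences. Thus, for fixed $g$, the derivatives of $B_d$ of each order are bounded uniformly in $d$. The central limit theorem and the Arzel\`a--Ascoli theorem now give locally uniform convergence, with all derivatives in $(\lambda,\theta)$, to the Gaussian expectation with weight $g$. The limiting covariance is nondegenerate, so this expectation converges in the same sense as $\omega\to0$.

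In the limit, $\lambda_3$ only adds $(1-r^2)\lambda_3^2/2$ to the logarithm, so its optimal value is zero. The limiting logarithm has a positive definite Hessian in $\lambda$. Its minimum is attained for $\theta$ near $\theta_\infty$, because $a>\gamma$. By convexity the minimizers converge, and the implicit function theorem gives the claim.

\smallskip\noindent\emph{Step 4: conclusion.}
Shrink $\cU$ so that the Hessian of $\psi$ is negative definite on it. Choose $\omega$ small and then $d$ large. By Step 3, $\varphi_2$ is concave on $\cU$, and $\theta_d\in\cU$. So \eqref{eq:critical} gives $\varphi_2\le2\varphi_1$ on $\cU$.

Taking $\lambda=0$ and using Pinsker's inequality gives $\varphi_2\le2\log2-c\sum_{i,j}z_{ij}^2$, with $c$ depending only on $p_0$. So we need only consider $z$ in a bounded set that does not depend on $d$. On this set, outside $\cU$, the function $\bar\psi$ is bounded away from $2\Lambda$. Then \eqref{eq:uniform} and \eqref{eq:phi1} give $\varphi_2<2\varphi_1$ there.
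\end{proof}

\section{Traps above the threshold}\label{sec:slow}

\subsection{Stability of friendly bisections}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $\gamma<\gamma_*$, $\delta>0$ and $\eta\in(0,1/2)$ with
\[
\frac{(1+\varepsilon)(\gamma-2\delta)}{2\gamma_*}\ge\frac12+2\eta,
\]
and set $\rho=d^{-1/2-\eta}$. Theorem~\ref{thm:friendly}(b) with $\zeta=\rho/100$ provides $e^{c_0n}$ bisections, where $c_0$ does not depend on $d$. A Hamming ball of radius $3n/\sqrt d$ has at most $e^{c_0n/2}$ points for large $d$. We can therefore select $e^{c_0n/2}$ of these bisections at pairwise distance more than $3n/\sqrt d$.

Start the dynamics from one of them, $\sigma^*$, and let $W_t$ be the set where $X_t$ differs from $\sigma^*$. Suppose $|W_t|\le\rho n$. Then fewer than $\rho n/10$ vertices have at least $\delta\sqrt d$ neighbors in $W_t$. Otherwise, $W_t$ and $\lceil\rho n/10\rceil$ of these vertices would form a set of size at most $2\rho n$ spanning at least $\delta\sqrt d\,\rho n/20$ edges, contrary to Lemma~\ref{lem:sparse}.

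Apart from these vertices and the $\zeta n$ exceptional ones, every $v$ has $\sigma_v^*S_v(X_t)\ge(\gamma-2\delta)\sqrt d$. An update at such a vertex disagrees with $\sigma^*$ with probability at most $d^{-1/2-2\eta}$. The sum of the disagreement probabilities over all vertices is thus at most
\[
\rho n\Big(\frac1{10}+\frac1{100}+d^{-\eta}\Big)\le\frac{\rho n}8.
\]
So $|W_t|$ increases at rate at most $\rho n/8$ and decreases at rate at least $|W_t|-\rho n/8$.

It follows that $\mathcal L2^{|W|}\le0$ when $\rho n/2\le|W|\le\rho n$, and that $\mathcal L2^{|W|}\le n2^{\rho n/2}$ when $|W|\le\rho n/2$. By optional stopping, $|W|$ exceeds $\rho n$ before time $t$ with probability at most $(1+tn2^{\rho n/2})2^{-\rho n}$. This is exponentially small for $t=2^{\rho n/4}$.
\end{proof}

\subsection{Proofs of consequences}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (a), a symmetric initial law stays symmetric. At time $Cn$ it is within $e^{-cn}$ of some mixture of $\pi^+$ and $\pi^-$, and hence of the mixture $(\pi^++\pi^-)/2$. The same holds for $\pi$ itself, which proves the mixing statement.

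For the eigenvalue bound, equip the span of the first three eigenfunctions with the supremum norm. On this space $P_t$ has norm at most one. The space contains a unit vector $f$ with $\pi^+(f)=\pi^-(f)=0$, and Theorem~\ref{thm:main}(a) gives $\|P_{Cn}f\|_\infty\le2e^{-cn}$. Every three-dimensional norm is within a universal factor of a Euclidean one. Hence the determinant $e^{-Cn(\lambda_2+\lambda_3)}$ of $P_{Cn}$ on this space is $O(e^{-cn})$. So $\lambda_3$ is bounded away from zero.

In case (b), start from the uniform law on $\{\sigma^*,-\sigma^*\}$, where $\sigma^*$ is one of the trapping bisections. With high probability $|m(X_t)|\le2/\sqrt d$ until time $e^{cn}$. On the other hand, by the spectral bound every configuration with $|m|\le1/2$ has at least $dn/8$ bichromatic edges. Thus $\pi(|m|\le1/2)\le2^ne^{-\beta dn/8}=o(1)$, which proves slow mixing.

Finally, let $B$ be the ball of radius $n/\sqrt d$ around a trapping bisection. Theorem~\ref{thm:main}(b) and \eqref{eq:survival} give $\lambda(B)\le Cne^{-cn}$. These balls are disjoint, and no single update leads from one to another. Their Dirichlet ground states are therefore orthogonal both in $L^2(\pi)$ and for the Dirichlet form. The min-max principle gives one exponentially small eigenvalue for each ball.
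\end{proof}

\end{document}
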